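\documentclass[11pt]{amsbook}
\usepackage{amsfonts}
\title{Multiple Wittner captures in $V_{3}$ have positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F10, 37F20}
\def\Cbar{\overline{\mathbb C}}
\numberwithin{section}{chapter}
\numberwithin{subsection}{section}
\newtheorem{theorem}[section]{Theorem}
\newtheorem{corollary}[section]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}
\frontmatter

\begin{abstract}
This note is about the number of ways in which a critically finite map in the parameter space $V_3$ can be written as a Wittner capture of the aeroplane polynomial. The main theorem of Rees's paper \emph{The parameter capture map for $V_3$} says that the maps with exactly $2^r$ representations have positive density. We give a short proof of a weaker statement: the maps with at least $2^r$, and boundedly many, representations have positive density. The proof uses the persistence of a finite invariant graph near a shared mating, and needs neither a fundamental domain nor parameter exclusion. We do not recover the exact count, so this is not a proof of Rees's theorem at full strength.
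\end{abstract}

\maketitle
\tableofcontents
\mainmatter

\chapter{Introduction}

\section{The setting}\label{setting}

The space $V_3$ consists of the maps
$$h_a(z)=\frac{(z-a)(z-1)}{z^2},\qquad a\in\mathbb C\setminus\{0\}.$$
They have the critical cycle $0\mapsto\infty\mapsto1\mapsto0$ and a second critical value $v(a)=-(a-1)^2/4a$. Wittner's capture construction \cite{W} produces critically finite maps in $V_3$ from the aeroplane polynomial. Different captures can produce the same map, and Rees \cite{R7} studied how often this happens.

Her theorem needs both a lower and an upper bound on the number of representations. We prove the lower bound by a short argument, but obtain only a crude upper bound. The shortfall is set out in \ref{missing}.

\section{Centres and Thurston equivalence}

For $m\ge1$, let $P_m$ be the set of $a$ such that the orbit of $v(a)$ first meets $\{0,1,\infty\}$ at time $m$. These are the centres of the type III hyperbolic components of preperiod $m$. We write $\simeq$ for Thurston equivalence with numbered critical values. By Thurston's theorem \cite{DH}, each branched covering considered here is equivalent to $h_a$ for at most one $a$. All homeomorphisms preserve orientation.

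\section{Capture paths and capture maps}

Let $f(z)=z^2+c$ be the aeroplane polynomial and $K$ its filled Julia set. Put
$$Z_0=\{0,c,f(c)\},\qquad Z=\bigcup_{n\ge0}f^{-n}(Z_0),\qquad T=[c,f(c)].$$
There are $2^m$ points of $Z$ of preperiod $m\ge1$. Each $x\in Z$ is the centre of a Fatou component $U(x)$, and the closures of these components are disjoint closed discs. An arc or tree in $K$ is \emph{regulated} if it meets each $U(x)$ only in internal rays.

For an arc $\beta$, let $\sigma_\beta$ be a homeomorphism, supported in a thin disc round $\beta$, which takes the first endpoint of $\beta$ to the second. A \emph{capture path} to $x\in Z\setminus Z_0$ follows an external ray from $\infty$ to $\partial U(x)$, and then an internal ray to $x$. Its \emph{angle} is that of the external ray, and its \emph{capture} is $\sigma_\beta\circ f$.

Let $\mathcal Z_m$ be the set of capture paths with angle in $(\frac27,\frac9{28})$ and endpoint of preperiod $m$, up to homotopy relative to the orbit of the endpoint. This is the set $\mathcal Z_m(3/7,+,+,0)$ as used in the body of \cite{R7}. Its elements are determined by their endpoints \cite{R5}. For $a\in P_m$ put
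$$N(a)=\#\{[\beta]\in\mathcal Z_m:\ \sigma_\beta\circ f\simeq h_a\}.$$
Then
\begin{equation}\label{total}
\sum_{a\in P_m}N(a)\le\#\mathcal Z_m\le2^m.
\end{equation}

Our results are as follows.

\begin{theorem}\label{main}
For each integer $r\ge0$ there is $\delta_r>0$ such that, for all sufficiently large $m$,
$$\#\{a\in P_m:\ 2^r\le N(a)\le1/\delta_r\}\ \ge\ \delta_r2^m.$$
\end{theorem}

\begin{corollary}\label{cor}
There are infinitely many integers $n$ such that
$$\limsup_{m\to\infty}\ 2^{-m}\,\#\{a\in P_m:N(a)=n\}>0.$$
For large $m$, the number of $a\in P_m$ with $N(a)>0$ lies between $\delta_12^m$ and $\#\mathcal Z_m-\delta_12^m$.
\end{corollary}

\section{What is not proved}\label{missing}

Theorem 1.9 of \cite{R7} asserts more than Theorem \ref{main}, in three respects.

\begin{itemize}
\item[1.] It has $N(a)=2^r$ in place of $2^r\le N(a)\le1/\delta_r$. This is the essential difference. Our method shows that known representations persist under perturbation, but not that there are no others. Rees excludes the others using the fundamental domain of \cite{R5}, and we have found no simpler substitute.
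\item[2.] It places the centres in the region $V_3(a_1,+)$ of $V_3$. For our centres this follows from Theorem 1.8 of \cite{R7}, which we do not reprove.
\item[3.] It states the lower bound $\lfloor2^{m-Cr}\rfloor$ for a constant $C$. As printed, this cannot hold for $r=0$, since $\mathcal Z_m$ has fewer than $2^m$ elements. The detailed versions, Theorems 6.1 and 6.2 of \cite{R7}, give an unspecified positive density for each $r$. We obtain no rate in $r$ either.
\end{itemize}

\section{Earlier work}

We start from Rees's published theorem \cite{R6} that $N$ is unbounded. No result of \cite{R7} is used in the proofs.

Passing from a capture to a mating on the boundary of its hyperbolic component is an idea of Rees, developed by Mashanova and Timorin \cite{MT} and by Jung \cite{J}. Shepelevtseva and Timorin \cite{ST} describe quadratic Thurston maps by invariant trees, and Lemma \ref{recognise} is a special case of that point of view. Closest to Chapter \ref{graphs} is Rees's work \cite{R8,R9} on persistent Markov partitions. There, invariant graphs are continued to nearby parameters, and nearby type IV components are in some cases shown to be matings. The counting in \ref{count} is a standard argument, as in Dujardin and Favre \cite{DF}.

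\section{Organisation of the paper}

Chapter \ref{examples} turns the examples of \cite{R6} into a single map $h_{a_*}$ which is a mating with $f$ in many ways. Chapter \ref{graphs} shows that each of these matings gives a capture representation of every type III centre near $a_*$. Chapter \ref{last} counts those centres and proves Theorem \ref{main}.

\chapter{The examples}\label{examples}

\section{Results which we use}\label{quoted}

\noindent\textbf{(A) Equivalent captures} \cite[1.5 and Section 2]{R6}. \emph{For every $n$ there are $n$ capture paths, with angles in $(\frac27,\frac9{28})$ and with distinct real endpoints, whose captures are all Thurston equivalent.}

\smallskip
Let $t\in(\frac27,\frac13)$ be strictly preperiodic under doubling. Let $q_t$ be the Misiurewicz polynomial at which the parameter ray of angle $-t$ lands, and let $F_t$ be the formal mating of $f$ and $q_t$. The \emph{closed ray} $R_\theta$ of $F_t$ consists of the ray of $f$ of angle $\theta$, the ray of $q_t$ of angle $-\theta$, their common point on the equator, and their two landing points. \emph{Ray classes} are the classes of the equivalence relation generated by the closed rays.

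\smallskip
\noindent\textbf{(B) Matings.} \emph{Suppose that no ray class contains two postcritical points of $F_t$.}
\begin{itemize}
\item[1.] \emph{$F_t$ is equivalent to some $h_a$} \cite{TL}. \emph{It is also equivalent to $\sigma_\gamma\circ f$, where $\gamma$ is the external ray of $f$ of angle $t$} \cite[Theorem 6.3]{J}.
\item[2.] \emph{There is an isotopy $\varphi_s$ $(s\ge0)$ with $h_a\circ\varphi_{s+1}=\varphi_s\circ F_t$. It is constant on the postcritical set and on a neighbourhood of $Z_0$, where it is the conformal conjugacy. It converges uniformly to a map $\varphi$ whose fibres are the ray classes} \cite{Sh,CPT}.
\end{itemize}

\noindent\textbf{(C) Orbit portraits} \cite{M}. \emph{Suppose that at least two rays land at each point of a repelling cycle of a quadratic polynomial. Then the polynomial lies in a wake of the Mandelbrot set, bounded by two parameter rays, such that every cycle of rays landing on the given cycle contains one of the two bounding angles.}

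\section{Angles with trivial ray classes}

Let $\mathcal N=\{\frac19,\frac29,\frac49,\frac89,\frac79,\frac59\}$, a cycle under doubling. Call $t\in(\frac27,\frac9{28})$ \emph{good} if some iterate of $t$ lies in $\mathcal N$. A good angle is strictly preperiodic.

\begin{lemma}\label{trivial}
If $t$ is good, then each closed ray $R_{2^jt}$ $(j\ge0)$ is a whole ray class of $F_t$. In particular, {\rm(B)} applies to $t$.
\end{lemma}

\begin{proof}
We must show that no other ray lands at either end of $R_{2^jt}$. The orbits of these two ends contain no critical point, so distinct rays landing at either of them stay distinct under iteration. It therefore suffices to treat the periodic angles $\mathcal N=-\mathcal N$.

If the claim failed for $f$ or for $q_t$, then by (C) that polynomial would lie in a wake with a bounding angle in $\mathcal N$. A wake containing $f$ lies within the wake $[\frac13,\frac23]$ and contains $[\frac37,\frac47]$. So its bounding angles lie in $[\frac13,\frac37]\cup[\frac47,\frac23]$. A wake containing $q_t$ lies within the wake of the limb of $q_t$, so its bounding angles lie in $[\frac23,\frac57]$. None of these intervals meets $\mathcal N$.
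\end{proof}

\section{A mating shared in many ways}

\begin{lemma}\label{shared}
For every $k$ there are distinct good angles $t_1,\dots,t_k$ such that the matings $F_{t_i}$ are all equivalent.
\end{lemma}

\begin{proof}
Give each closed component $\overline{U(y)}$ its B\"ottcher coordinate. In these coordinates $f$ is $z\mapsto z^2$ on $\overline{U(0)}$, and is the identity on every other component. By tuning, the points of $\partial U(c)$ with coordinates $e^{\pm2\pi i/3}$ are the landing points of the rays of angles $\frac49$ and $\frac59$.

Take $2k$ equivalent captures $g_i=\sigma_{\beta_i}\circ f$ from (A), with real endpoints $x_i$. The two points of $\partial U(x_i)$ with coordinates $e^{\pm2\pi i/3}$ are complex conjugates. Let $\zeta_i$ be the one in the upper half-plane. After renumbering, $\zeta_1,\dots,\zeta_k$ all have the same coordinate.

Let $t_i$ be the angle of $\zeta_i$. The rays of angles $\frac27$ and $\frac9{28}$ land on the real axis, so $t_i$ lies between them, as the angle of $\beta_i$ does. Thus the $t_i$ are good, and they are distinct because the $x_i$ are.

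Let $D_i$ be the union of the discs $\overline{U(y)}$ over the postcritical points $y$ of $g_i$. We may take $g_i=f$ on $D_i$. Fix $i,j\le k$, and let $\chi\circ g_i=g_j\circ\chi'$ be an equivalence. We claim that it can be chosen so that $\chi$ and $\chi'$ are isotopic relative to $D_i$, and map $D_i$ to $D_j$ by the identity in coordinates.

First isotope $\chi$ so that it is the identity in coordinates. Then $\chi'$ is a rotation on each disc, and differs from $\chi$, up to isotopy, by twists about the discs through real amounts $b_y$. Twisting $\chi$ by amounts $\tau_y$ twists its lift $\chi'$ by $\tau_{f(y)}/\deg_yf$. The equations
$$\tau_y-\frac{\tau_{f(y)}}{\deg_yf}=b_y$$
have a solution, because the product of the degrees round the cycle is $2$. After this correction, $\chi$ and $\chi'$ are isotopic relative to $D_i$. On $D_i$ the map $\chi$ is then a conjugacy by rotations. A rotation commuting with $z\mapsto z^2$ is the identity, so the claim follows.

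Let $\eta_i$ be the internal ray from $x_i$ to $\zeta_i$. Then $\chi(\eta_i)=\eta_j$, and the postcritical set of $\sigma_{\eta_i}\circ g_i$ lies in $D_i$. So the claim gives
$$\sigma_{\eta_i}\circ g_i\simeq\sigma_{\eta_j}\circ g_j.$$
Apart from $\zeta_i$, that postcritical set lies in closed components with real centres other than $x_i$. Relative to it, $\beta_i*\eta_i$ is therefore homotopic to the external ray of angle $t_i$. By (B1), $\sigma_{\eta_i}\circ g_i\simeq F_{t_i}$.
\end{proof}

\chapter{Invariant trees and graphs}\label{graphs}

The aim of this chapter is the following.

\begin{theorem}\label{near}
Let $t$ be good, let $h_{a_*}\simeq F_t$, and let $0<\varepsilon<t-\frac27$. Then $a_*$ has a neighbourhood $W$ with the following property. For every $m$ and every $a\in W\cap P_m$, there is $x\in Z$ of preperiod $m$ such that all capture paths to $x$, except those through at most one point of $\partial U(x)$, have angle within $\varepsilon$ of $t$ and have capture equivalent to $h_a$.
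\end{theorem}

\section{Recognising a capture}

Let $S$ be the regulated tree spanned by $Z_0$ and a finite forward invariant subset of the Julia set of $f$. Then $T\subset S$ and $f(S)\subset S$, and the sets $S_n=f^{-n}(S)$ form an increasing sequence of regulated trees.

\begin{lemma}\label{recognise}
Let $g$ be a degree two branched covering with $g=f$ on $S$. Suppose that its second critical value $v$ is not in $S$, and that the orbit of $v$ first meets $Z_0$ at time $m$. Then there are $k\ge1$ and a homeomorphism $\psi$, equal to the identity on $S$, such that:
\begin{itemize}
\item[1.] $g\circ\psi=\psi\circ f$ on $S_k$;
\item[2.] $x=\psi^{-1}(v)$ is a point of $Z$ of preperiod $m$, lying in $S_k\setminus S_{k-1}$;
\item[3.] $g\simeq\sigma_\beta\circ f$ for every arc $\beta$ from $\infty$ to $x$ which misses $S_{k-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use one observation twice.

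$(*)$ \emph{Let $g_1$ and $g_2$ be degree two branched coverings with the same critical values. Suppose that both equal $f$ on $S_n$, and that $f(S_n)$ omits the second critical value. Then $g_1=g_2\circ\chi$ for a homeomorphism $\chi$ which is the identity on $S_n$.}

Indeed, there are two homeomorphisms $\chi$ with $g_1=g_2\circ\chi$, differing by the deck involution $\iota$ of $g_2$. On each component of $S_n\setminus\{0\}$, such a $\chi$ equals the identity or $\iota$. Choose $\chi$ to be the identity on the right half of $T$. Near $0$, the involution $\iota$ exchanges the two halves of $T$, so injectivity makes $\chi$ the identity on the left half also. Then $\chi$ preserves the two sides of $T$ near $0$, whereas $\iota$ exchanges them. So $\chi$ is the identity on every component, and $(*)$ is proved.

Let $\psi_0$ be the identity. Suppose inductively that $\psi_n$ is the identity on $S$, that $\psi_n(S_n)=g^{-n}(S)$, and that $g\circ\psi_n=\psi_n\circ f$ on $S_n$. If $v\notin\psi_n(S_n)$, alter $\psi_n$ off $S_n$ so that $\psi_n(\infty)=v$. Applying $(*)$ to $f$ and $\psi_n^{-1}\circ g\circ\psi_n$ gives a homeomorphism $\psi_{n+1}$ with
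$$\psi_{n+1}=\psi_n\ \text{ on }S_n,\qquad g\circ\psi_{n+1}=\psi_n\circ f.$$
This $\psi_{n+1}$ satisfies the inductive hypothesis.

The process stops at the first $k$ with $v\in g^{-k}(S)$, and $1\le k\le m$. With $\psi=\psi_k$ we have 1 and 2.

If $\beta$ misses $S_{k-1}$, we may take $\sigma_\beta\circ f=f$ on $S_k$. By $(*)$, the maps $\sigma_\beta\circ f$ and $\psi^{-1}\circ g\circ\psi$ differ by a homeomorphism fixing the tree $S_k$ pointwise. By Alexander's trick, this homeomorphism is isotopic to the identity relative to $S_k$. Since $S_k$ contains the postcritical set, 3 follows.
\end{proof}

\section{The graph}\label{graph}

Fix $t$ and $\varepsilon$ as in Theorem \ref{near}, and write $F=F_t$. Identify the sphere of $F$ with $\Cbar$ by a homeomorphism which is the identity near $K$. Let $\zeta\in K$ and $w$ be the ends of $R_t$, so that $w$ is the second critical value of $F$.

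The polynomial $q_t$ is expanding on its Hubbard tree, so the preperiodic points whose orbits avoid the critical point are dense in that tree. Choose such a point $y$, close to $w$, which separates $w$ from the critical point. Two closed rays $R_{\theta_1}$ and $R_{\theta_2}$ end at $y$ and bound the sector containing $w$, with $\theta_1<t<\theta_2$. Let $z_1,z_2\in K$ be their other ends.

By Lemma \ref{trivial}, only one ray lands at $w$ and only one at $\zeta$. So as $y\to w$ we have $\theta_i\to t$ and $z_i\to\zeta$, and all the angles of $z_i$ tend to $t$. We fix $y$ so that all the angles of $z_1$ and $z_2$ are within $\varepsilon$ of $t$.

Let $\Lambda$ be the union of the finitely many closed rays $R_{2^n\theta_i}$, for $n\ge0$ and $i=1,2$. Let $S$ be the regulated tree spanned by $Z_0$ and $\Lambda\cap K$, and put
$$\Gamma=S\cup\Lambda.$$
This is a finite connected graph with $F(\Gamma)\subset\Gamma$. The set $\Lambda\setminus S$ is also forward invariant.

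The graph $\Gamma$ misses every $R_{2^jt}$. For each ray of $\Lambda$ shares an end with another ray, and each point of $S$ in the Julia set is either an end of a ray of $\Lambda$ or a cut point of $K$. So, by Lemma \ref{trivial} and (B2), the compact set $\varphi(\Gamma)$ misses the forward orbit of $v(a_*)$.

\section{Persistence of the graph}

\begin{lemma}\label{persist}
There is a neighbourhood $W$ of $a_*$ such that, for every $m$ and every $a\in W\cap P_m$, the map $h_a$ is equivalent to a branched covering $g$ with the following properties. It equals $F$ on $\Gamma$, and its second critical value lies in the component of $\Cbar\setminus\Gamma$ containing $w$.
\end{lemma}

\begin{proof}
Write $h_*=h_{a_*}$ and $v_*=v(a_*)$. Let $X_*$ be the postcritical set of $h_*$, and $O$ the forward orbit of $v_*$. Let $\Delta$ be a forward invariant union of three small closed B\"ottcher discs round $0$, $1$ and $\infty$. We take them so small that $\varphi_s=\varphi$ on $\Delta'=\varphi^{-1}(\Delta)$ for all $s$.

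B\"ottcher coordinates depend holomorphically on $a$. So, for $a$ near $a_*$, we can conjugate $h_a$ by a diffeomorphism $C^1$-close to the identity, to obtain a map $h$ with $h=h_*$ on $\Delta$. Let $v$ be the second critical value of $h$.

\smallskip
\emph{Expansion.} The set $\varphi(\Gamma)$ is forward invariant under $h_*$ and misses $O$, so it misses $h_*^{-1}(O)$. Choose a compact neighbourhood $E$ of $\varphi(\Gamma)$ which misses $O\cup h_*^{-1}(O)$, and a disc $V$ round $v_*$ which misses $E\cup\Delta$.

Measure diameters in the hyperbolic metric of $\Cbar\setminus X_*$, which is comparable with the spherical metric on $E\setminus\Delta$. The map $h_*$ strictly expands this metric off $h_*^{-1}(X_*)$. By compactness there are $\lambda<1$ and $d>0$ such that, for all $a$ near $a_*$, the following holds.

$(\dagger)$ \emph{If a path misses $\Delta$ and has diameter $d'\le d$, then any lift of it under $h$ which starts in $E$ has diameter at most $\lambda d'$.}

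\smallskip
\emph{The first isotopy.} Put $\psi_0=\varphi_{s_0}$, with $s_0$ large, and then take $a$ close to $a_*$. Let $\sigma$ be a homeomorphism close to the identity, supported in $V$, with $\sigma(v_*)=v$. The coverings $h$ and $\sigma\circ h_*$ have the same critical values, so $h\circ\tau=\sigma\circ h_*$ for a homeomorphism $\tau$ close to the identity. Moving $a$ to $a_*$ joins $\tau$ to the identity by a small isotopy which fixes $\Delta$.

Put $\psi_1=\tau\circ\varphi_{s_0+1}$. Then
$$h\circ\psi_1=\sigma\circ\psi_0\circ F=\psi_0\circ F\quad\text{on }\Gamma.$$
Following first $\varphi_{s_0+s}$ and then the isotopy of $\tau$, we join $\psi_0$ to $\psi_1$ by an isotopy $\psi_s$ $(0\le s\le1)$ which equals $\varphi$ on $\Delta'$. The tracks of points of $\Gamma\setminus\Delta'$ miss $\Delta$ and have diameter at most $d_0$. By the choice of $s_0$ and then of $W$, we can make $d_0$ as small as we please, and $\psi_0$ as close as we please to $\varphi$.

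\smallskip
\emph{Lifting.} We extend $\psi_s|_\Gamma$ to an isotopy of embeddings in $E$, for all $s\ge0$, with
$$h\circ\psi_{s+1}=\psi_s\circ F\quad\text{on }\Gamma.$$
Suppose that this has been done for embeddings up to time $n$. Since $v\notin E$, the isotopy over $[n-1,n]$ extends to an ambient isotopy fixing both critical values of $h$. Lifting this under $h$ and applying it to $\psi_n$ gives $\psi_s$ over $[n,n+1]$.

The track of $z\in\Gamma$ over $[n,n+1]$ is a lift under $h^n$ of the track of $F^n(z)$ over $[0,1]$. If $F^n(z)\in\Delta'$, it is constant. Otherwise it and its first $n$ images miss $\Delta$, and by $(\dagger)$ it has diameter at most $\lambda^nd_0$. Since $d_0/(1-\lambda)$ is small, all the embeddings stay in $E$, and the induction continues.

\smallskip
\emph{Conclusion.} Let $a\in P_m$, and put $X=h^{-m}(\{0,1,\infty\})$. This set contains the postcritical set of $h$. For $s\in[m,m+1]$ we have $h^m\circ\psi_s=\psi_{s-m}\circ F^m$ on $\Gamma$. So $\psi_s(z)\in X$ if and only if $F^m(z)\in Z_0$, and in that case the track of $z$ is constant. Hence there is a homeomorphism $\chi$, isotopic to the identity relative to $X$, with $\chi\circ\psi_m=\psi_{m+1}$ on $\Gamma$.

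Extend $\psi_m|_\Gamma$ to a homeomorphism $\psi$ of the sphere, using an ambient isotopy from $\psi_0$ which fixes $v$. Put
$$g=\psi^{-1}\circ h\circ\chi\circ\psi.$$
Then $g\simeq h_a$, and $g=F$ on $\Gamma$. The second critical value of $g$ is $\psi^{-1}(v)=\psi_0^{-1}(v)$. It lies in the disc $\psi_0^{-1}(V)$, which contains $w$ and misses $\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{near}}

Take $W$ and $g$ from Lemma \ref{persist}, and let $v$ now denote the second critical value of $g$. Lemma \ref{recognise}, applied to the tree $S$ of \ref{graph}, gives $k$, $\psi$ and $x$. The regulated tree $S_{k-1}$ does not contain $x$, so it meets $\overline{U(x)}$ in at most one point, on the boundary. Every capture path to $x$ which avoids this point has capture equivalent to $h_a$. It remains to locate the angle of such a path.

Let $C\subset\Gamma$ be the Jordan curve formed by $R_{\theta_1}$, $R_{\theta_2}$ and the arc $[z_1,z_2]$ of $S$. Let $D$ be the component of $\Cbar\setminus C$ containing $w$. Then $v\in D$.

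Let $b$ be the arc in $S_k$ from $x$ to $S$, and let $o$ be its endpoint in $S$. The set $\psi(b\setminus\{o\})$ misses $S$. It also misses $\Lambda\setminus S$, because $g^k$ maps $\psi(b)$ into $S$, but maps $\Lambda\setminus S$ into itself. Since it contains $v$, it lies in $D$. There are two cases.

\begin{itemize}
\item[1.] Suppose that $o\ne z_1,z_2$. Then $o$ lies in $D$ or in the interior of $[z_1,z_2]$. As $\psi$ fixes $S$ and preserves orientation, $b$ also leaves $o$ into $D$. Since $C\cap K\subset S$, the arc $b$ stays in $D$, and so $\overline{U(x)}\setminus S_{k-1}\subset D$. The angle of the capture path therefore lies in $(\theta_1,\theta_2)$.
\item[2.] Suppose that $o=z_i$. Then two rays landing at $z_i$ separate $U(x)$ from $U(0)$. Their angles are within $\varepsilon$ of $t$, while the ray of angle $\frac27<t-\varepsilon$ lands on $\partial U(0)$. So the angle of the capture path lies in the short interval between them.
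\end{itemize}

In both cases the angle is within $\varepsilon$ of $t$. \qed

\chapter{The main theorem}\label{last}

\section{Counting centres}\label{count}

Write $v_n(a)=h_a^n(v(a))$, and define
$$H_a(z_1,z_2)=\big((z_1-az_2)(z_1-z_2),\ z_1^2\big),\qquad (A_n,B_n)=H_a^n(v(a),1),$$
so that $v_n=A_n/B_n$. We use two further results.

\smallskip
\noindent\textbf{(D)} \cite{DeM}. \emph{The functions $2^{-n}\log\|(A_n,B_n)\|$ converge locally uniformly to a continuous subharmonic function $u$. This function is harmonic near a parameter if and only if the family $(v_n)$ is normal there.}

\smallskip
\noindent\textbf{(E)} \cite{R4,KR}. \emph{On a type III hyperbolic component of $V_3$, the B\"ottcher position of $v(a)$ is a conformal isomorphism onto the unit disc.}

\begin{lemma}\label{many}
Suppose that $v(a_*)$ is eventually mapped to a repelling cycle. For every neighbourhood $W$ of $a_*$ there is $\delta>0$ such that $\#(W\cap P_m)\ge2\delta\,2^m$ for all large $m$.
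\end{lemma}

\begin{proof}
We may take $W$ to be a disc avoiding $0$ and $1$. The point $a$ is then the non-periodic preimage of $0$ under $h_a$. So the zeros of $A_n-aB_n$ in $W$ belong to $P_{n+1}$, and by (E) they are simple.

We claim that the subharmonic functions $u_n=2^{-n}\log|A_n-aB_n|$ converge to $u$ in $L^1_{\rm loc}(W)$. We have $\limsup u_n\le u$, locally uniformly. If the claim failed, a subsequence would converge to a subharmonic function $u'\le u$ different from $u$, or to $-\infty$. By upper semicontinuity and Hartogs' lemma, along this subsequence $u_n<u-\kappa$ on some disc, for some $\kappa>0$.

For $a$ in that disc, $v_n(a)\to a$ along the subsequence, and hence $v_{n+1}(a)\to0$. The whole orbit of $v(a)$ then converges to the cycle $\{0,1,\infty\}$, which does not contain $a$. This contradiction proves the claim.

It follows that $2^{-n}$ times the counting measure on the zeros converges weakly to the Riesz measure of $u$. The critical value lands on a repelling cycle at $a_*$, but not for all $a$, so $(v_n)$ is not normal near $a_*$. By (D), the Riesz measure gives positive mass to $W$.
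\end{proof}

\section{Proof of Theorem \ref{main}}

Put $k=2^r$. Lemma \ref{shared} and (B1) give distinct good angles $t_1,\dots,t_k$ and a parameter $a_*$ with $h_{a_*}\simeq F_{t_i}$ for every $i$. Choose $\varepsilon$ so that the intervals $[t_i-\varepsilon,t_i+\varepsilon]$ are disjoint and contained in $(\frac27,\frac9{28})$. Let $W$ be the intersection of the $k$ neighbourhoods given by Theorem \ref{near}.

For $a\in W\cap P_m$ we obtain $k$ elements of $\mathcal Z_m$ whose captures are equivalent to $h_a$. Their endpoints are distinct, since a common endpoint would admit a capture path with angle in two of the disjoint intervals. Hence $N(a)\ge2^r$ on $W\cap P_m$.

The map $h_{a_*}$ is critically finite, and its second critical point is strictly preperiodic to a cycle without critical points. That cycle is therefore repelling. By Lemma \ref{many}, there is $\delta>0$ with $\#(W\cap P_m)\ge2\delta\,2^m$ for all large $m$. By \eqref{total}, at most $\delta2^m$ points of $P_m$ have $N(a)>1/\delta$. So at least $\delta2^m$ points satisfy $2^r\le N(a)\le1/\delta$, and we take $\delta_r=\delta$. \qed

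\section{Proof of Corollary \ref{cor}}

For each $r$, only finitely many integers lie in $[2^r,1/\delta_r]$. By Theorem \ref{main}, one of them is the value of $N$ on a set of positive upper density. Since $r$ is arbitrary, this proves the first statement.

For the second, take $r=1$. At least $\delta_12^m$ points of $P_m$ have $N(a)\ge2$, which gives the lower bound. By \eqref{total},
$$\#\mathcal Z_m-\#\{a\in P_m:N(a)>0\}\ \ge\sum_{N(a)>0}(N(a)-1)\ \ge\ \delta_12^m,$$
which gives the upper bound. \qed

\backmatter
\end{document}
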